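\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[headings]{fullpage}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\tab}{\mathbb{T}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Grass}{\mathrm{G}}
\newcommand{\Std}{\mathrm{Std}}
\newcommand{\Bl}{\mathrm{Block}}
\newcommand{\He}{\mathrm{Head}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\pl}{\mathrm{p}}
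\newcommand{\utau}{\underline{\tau}}
\newcommand{\usig}{\underline{\sigma}}
\newcommand{\uth}{\underline{\theta}}
\newcommand{\spann}[1]{\left\langle #1\right\rangle}

\title[Levi Actions and Orders of Vanishing]{Levi Actions on Grassmannian Schubert Varieties, Orders of Vanishing, and a Short Proof of the Decomposition Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X(w)$ be a Schubert variety in the Grassmannian $\Grass_{d,N}$, and let $L$ be the Levi part of a parabolic subgroup $Q$ of $\GL_N$ that stabilizes it. Hodges and Lakshmibai decomposed the homogeneous coordinate ring $\C[X(w)]$ into duals of tensor products of skew Weyl modules for $L$, compatibly with a filtration defined by standard monomials. We give a short proof of their theorem that uses neither the straightening algorithm nor the Lie algebra of $L$. The filtration is stable, even under $Q$, because $Q$ preserves orders of vanishing along certain linear spaces of matrices, and these orders can be read off from the diagonal term of a standard monomial.
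\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Let $\GL_N$ denote the complex general linear group and $B$ its subgroup of upper triangular matrices. Fix $1\le d<N$, and write $\Grass_{d,N}$ for the Grassmannian of $d$-planes in $\C^N$. Its Schubert varieties are indexed by the set $I_{d,N}$ of $d$-element subsets of $\{1,\ldots,N\}$: the variety $X(w)$ is the closure of the $B$-orbit of the coordinate plane $[e_w]$ spanned by the $e_i$, $i\in w$. The Pl\"ucker embedding gives it a homogeneous coordinate ring $\C[X(w)]$.

Suppose that $Q\supseteq B$ is a parabolic subgroup stabilizing $X(w)$, and let $L$ be its Levi part. The $L$-module structure of $\C[X(w)]$ was determined by Hodges and Lakshmibai \cite{HL18}, who went on to use it to classify the $L$-spherical Schubert varieties in $\Grass_{d,N}$ \cite{HL22}. Our goal is a short proof of their decomposition theorem.

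We first describe the objects involved; precise definitions are in Sections \ref{subsec:smt}, \ref{subsec:heads} and \ref{subsec:main}. The group $L$ cuts $\{1,\ldots,N\}$ into consecutive blocks. Pushing the elements of $\tau\in I_{d,N}$ to the top of their blocks produces the \emph{head} $\theta_\tau$. The space $\C[X(w)]_r$ has as a basis the set $\Std_r$ of standard monomials $\pl_{\tau_1}\cdots\pl_{\tau_r}$, $w\ge\tau_1\ge\cdots\ge\tau_r$. The sequences $(\theta_{\tau_1},\ldots,\theta_{\tau_r})$ that arise from them form a set $\He_{L,r}^{std}$, partially ordered by the lexicographic extension $\geq_{str}$ of the Bruhat order. For $\uth$ in this set, $\Std_{\uth}^{\geq_{str}}$ and $\Std_{\uth}^{>_{str}}$ consist of the standard monomials whose sequence of heads is $\geq_{str}\uth$, respectively $>_{str}\uth$. Finally, $\uth$ determines one skew diagram for each block, and $\W_{\uth}$ is the tensor product of the corresponding skew Weyl modules.

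The heart of the matter is that the spans $\spann{\Std_{\uth}^{\geq_{str}}}$ and $\spann{\Std_{\uth}^{>_{str}}}$ are $L$-stable. In \cite{HL18} this is shown by applying Lie algebra generators to a standard monomial, straightening the result, and following the heads through every shuffle of the straightening algorithm. We never straighten anything. Instead we view the Pl\"ucker coordinates as minors of an $N\times d$ matrix, and consider the linear space of matrices whose first $m$ columns lie in a fixed member of the flag stabilized by $Q$. This space is $Q$-stable, so $Q$ preserves the order of vanishing along it.

Two short steps then give stability. The first shows that a sum of standard monomials vanishes to order $n$ only if each of its terms does (cf.\ Lemma \ref{lem:order}). The second shows that a standard monomial whose orders of vanishing are all at least those of another also has a sequence of heads at least as large (cf.\ Proposition \ref{prop:triangular}). A dimension count and a character computation complete the proof of the main theorem of \cite{HL18}, which reads as follows (cf.\ Theorem \ref{thm:main}).

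\begin{theorem}[{\cite[Theorem 3.5.4]{HL18}}]
\label{thm:intro}
For every $r\ge1$ there are $L$-submodules $U_{\uth}\subseteq\spann{\Std_r}=\C[X(w)]_r$, indexed by $\uth\in\He_{L,r}^{std}$, such that as $L$-modules
\begin{enumerate}[label=(\alph*)]
\item $\spann{\Std_{\uth}^{\geq_{str}}}=U_{\uth}\oplus\spann{\Std_{\uth}^{>_{str}}}$,
\item $\displaystyle\spann{\Std_r}=\bigoplus_{\uth\in\He_{L,r}^{std}}U_{\uth}$,
\item $U_{\uth}\cong\W_{\uth}^{*}$.
\end{enumerate}
\end{theorem}

No lemma of \cite{HL18} is used. We need only the classical standard monomial basis and textbook representation theory of $\GL_N$, both recalled in Section \ref{sec:prelim}. Remark \ref{rem:basis} shows that even the basis theorem follows quickly from the same diagonal terms. The definitions and the closing character computation come from \cite{HL18}; the sources of the other ideas are given in Remark \ref{rem:credit}.

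The paper is laid out as follows. Section \ref{sec:prelim} collects the background. Section \ref{sec:main} introduces heads and orders of vanishing, and proves the theorem. Section \ref{sec:consequences} deduces the decomposition into irreducible modules and compares the proof with earlier work.

\section{Preliminaries}
\label{sec:prelim}
\numberwithin{equation}{subsection}

\subsection{The general linear group}
\label{subsec:gl}

A parabolic subgroup $Q\supseteq B$ is specified by integers $0=a_0<a_1<\cdots<a_b=N$; it is the stabilizer of the subspaces $\spann{e_1,\ldots,e_{a_k}}$, $1\le k\le b$. Here and below $\spann{Y}$ is the linear span of $Y$. Put
\[
\Bl_k=\{a_{k-1}+1,\ldots,a_k\},\qquad V_k=\spann{e_i\mid i\in\Bl_k}.
\]
The Levi part of $Q$ is $L=\GL(V_1)\times\cdots\times\GL(V_b)$.

The \emph{character} of a finite-dimensional rational $L$-module is the trace on it of the matrix $t=\mathrm{diag}(t_1,\ldots,t_N)$. Since $L$ is a connected complex reductive group, such a module is completely reducible and is determined up to isomorphism by its character (cf.\ \cite{FH91}).

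\subsection{Standard monomials and their diagonal terms}
\label{subsec:smt}

We list the elements of $\tau\in I_{d,N}$ as $\tau(1)<\cdots<\tau(d)$. In the Bruhat order, $\sigma\ge\tau$ means that $\sigma(j)\ge\tau(j)$ for all $j$. Recall that $[e_\tau]\in X(w)$ if and only if $\tau\le w$.

Let $x=(x_{ij})$ be an $N\times d$ matrix of indeterminates, and let $\GL_N$ act on $\C[x_{ij}]$ by $(g\cdot f)(x)=f(g^{-1}x)$. The Pl\"ucker coordinate $\pl_\tau$ is the maximal minor of $x$ on the rows $\tau$. For $\utau=(\tau_1,\ldots,\tau_r)$ set
\[
\pl_{\utau}=\pl_{\tau_1}\cdots\pl_{\tau_r},\qquad
x^{\utau}=\prod_{s=1}^{r}\prod_{j=1}^{d}x_{\tau_s(j),\,j}.
\]
Thus $x^{\utau}$ is the product of the diagonal terms of the minors. The $\pl_{\utau}$ span the $\GL_N$-module $A_r=\C[\Grass_{d,N}]_r$, and
\begin{equation}
\label{eq:weight}
t\cdot\pl_{\utau}=\Big(\prod_{s,j}t_{\tau_s(j)}^{-1}\Big)\,\pl_{\utau}.
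\end{equation}
We call $\utau$ and $\pl_{\utau}$ \emph{standard} if $\tau_1\ge\cdots\ge\tau_r$. The following basis theorem goes back to Hodge.

\begin{theorem}[{cf.\ \cite[Chapter 4]{LR08}}]
\label{thm:basis}
The standard monomials of degree $r$ are a basis of $A_r$. The restriction map $A_r\to\C[X(w)]_r$ sends those with $\tau_1\not\le w$ to zero, and sends the others bijectively to a basis of $\C[X(w)]_r$.
\end{theorem}

We denote this basis of $\C[X(w)]_r$ by $\Std_r$, and keep the name $\pl_{\utau}$ for its elements.

Order the monomials of $\C[x_{ij}]$ lexicographically, with $x_{11}>x_{12}>\cdots>x_{1d}>x_{21}>\cdots$. The next lemma is well known (cf.\ \cite[Section 3.1]{Stu93}, \cite[Chapter 14]{MS05}).

\begin{lemma}
\label{lem:leading}
Let $f=\sum c_{\utau}\,\pl_{\utau}\in A_r$ be a sum over standard $\utau$, with coefficients not all zero. Then $f\neq0$, and its leading monomial is $x^{\utau}$ for some $\utau$ with $c_{\utau}\ne0$.
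\end{lemma}

\begin{proof}
The leading term of a minor is its diagonal term, so that of $\pl_{\utau}$ is $x^{\utau}$. This monomial records, for each $j$, the multiset $\{\tau_1(j),\ldots,\tau_r(j)\}$. When $\utau$ is standard these numbers weakly decrease, so $x^{\utau}$ determines $\utau$. Hence the largest $x^{\utau}$ with $c_{\utau}\ne0$ cannot cancel.
\end{proof}

\subsection{Tableaux and Weyl modules}
\label{subsec:weyl}

A filling of a skew diagram $\lambda/\mu$ by positive integers is \emph{semistandard} if it increases weakly along rows and strictly down columns. The skew Weyl module $\W^{\lambda/\mu}(\C^n)$ is the image of the Young symmetrizer of $\lambda/\mu$ on a tensor power of $\C^n$. All we need to know about it is its $\GL_n$-character (cf.\ \cite[Exercise 6.19]{FH91}), the skew Schur polynomial
\begin{equation}
\label{eq:schur}
s_{\lambda/\mu}(t_1,\ldots,t_n)=\sum_{\tab}\ \prod_{u\in\lambda/\mu}t_{\tab(u)},
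\end{equation}
where $\tab$ runs over the semistandard fillings of $\lambda/\mu$ with entries in $\{1,\ldots,n\}$.

\section{Decomposition results}
\label{sec:main}

From now on we fix $r\ge1$ and $w\in I_{d,N}$ such that $Q$ stabilizes $X(w)$.

\subsection{Heads and the partial order on degree \texorpdfstring{$r$}{r} heads}
\label{subsec:heads}

\begin{definition}
\label{def:head}
The \emph{head} $\theta_\tau$ of $\tau\in I_{d,N}$ is the set consisting of the $|\tau\cap\Bl_k|$ largest elements of $\Bl_k$, for each $k$. For a sequence $\utau=(\tau_1,\ldots,\tau_r)$ we put $\theta_{\utau}=(\theta_{\tau_1},\ldots,\theta_{\tau_r})$.
\end{definition}

One passes from $\tau$ to $\theta_\tau$ by repeatedly raising an entry by one inside its block, so this agrees with the definition through the Hasse diagram in \cite[Section 3.1]{HL18}. Clearly $\theta_\tau\ge\tau$, the entries $\theta_\tau(j)$ and $\tau(j)$ lie in the same block, and
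\begin{equation}
\label{eq:samehead}
\theta_\sigma=\theta_\tau\iff \sigma(j)\text{ and }\tau(j)\text{ lie in the same block for every }j.
\end{equation}

\begin{lemma}
\label{lem:separate}
If $\theta_\sigma\not\ge\theta_\tau$, then $\sigma(m)\le a_k<\tau(m)$ for some $k$ and $m$. In particular, $\sigma\ge\tau$ implies $\theta_\sigma\ge\theta_\tau$.
\end{lemma}

\begin{proof}
Take the largest $m$ with $\theta_\sigma(m)<\theta_\tau(m)$, and put $a=\theta_\sigma(m)$. If $m<d$, then $\theta_\sigma(m+1)\ge\theta_\tau(m+1)\ge a+2$. So in all cases $a+1\notin\theta_\sigma$, which forces $a$ to be the last element $a_k$ of its block. Now $\sigma(m)$ is in the block of $a_k$, while $\tau(m)$ is in the block of $\theta_\tau(m)>a_k$.
\end{proof}

\begin{definition}
\label{def:order}
Let $\He_{L,r}^{std}$ be the set of sequences of heads $\uth=(\theta_1,\ldots,\theta_r)$ with $w\ge\theta_1\ge\cdots\ge\theta_r$. For any two sequences of $r$ heads, write $\uth'>_{str}\uth$ if they are different and $\theta'_q>\theta_q$ at the first index $q$ where they differ. This is a partial order. For $\uth\in\He_{L,r}^{std}$, let
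\[
\Std_{\uth},\qquad \Std_{\uth}^{\geq_{str}},\qquad \Std_{\uth}^{>_{str}}
\]
be the sets of $\pl_{\utau}\in\Std_r$ with $\theta_{\utau}=\uth$, with $\theta_{\utau}\geq_{str}\uth$, and with $\theta_{\utau}>_{str}\uth$, respectively.
\end{definition}

A permutation matrix in $L$ carries $[e_\tau]$ to $[e_{\theta_\tau}]$. As $X(w)$ is $L$-stable, $\tau\le w$ implies $\theta_\tau\le w$. Together with Lemma \ref{lem:separate} this gives
\begin{equation}
\label{eq:partition}
\Std_r=\bigsqcup_{\uth\in\He_{L,r}^{std}}\Std_{\uth}.
\end{equation}

\subsection{The orders of vanishing of a standard monomial}
\label{subsec:orders}

\begin{definition}
For $1\le k<b$ and $1\le m\le d$, let
\[
J_{k,m}=(x_{ij}\mid i>a_k,\ j\le m)\subset\C[x_{ij}].
\]
Define $\ord_{k,m}(\tau)=\#\{j\le m\mid\tau(j)>a_k\}$ and $\ord_{k,m}(\utau)=\sum_{s}\ord_{k,m}(\tau_s)$.
\end{definition}

The ideal $J_{k,m}$ is the ideal of the linear space of matrices whose first $m$ columns lie in $\spann{e_1,\ldots,e_{a_k}}$. This space is $Q$-stable, and therefore so is every power of $J_{k,m}$.

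\begin{lemma}
\label{lem:order}
For every $n\ge0$, the space $A_r\cap J_{k,m}^{\,n}$ is spanned by the standard monomials $\pl_{\utau}$ with $\ord_{k,m}(\utau)\ge n$.
\end{lemma}

\begin{proof}
We drop the subscripts $k,m$. Each term of the determinant $\pl_\tau$ takes its factors in the first $m$ columns from $m$ distinct rows in $\tau$. Any $m$ elements of $\tau$ include at least as many that exceed $a_k$ as the $m$ smallest do. Hence $\pl_\tau\in J^{\ord(\tau)}$, and so $\pl_{\utau}\in J^{\ord(\utau)}$.

Conversely, expand $f\in A_r\cap J^n$ in standard monomials and discard the terms with $\ord(\utau)\ge n$. The remainder $f'$ still lies in $J^n$. If $f'\ne0$, then by Lemma \ref{lem:leading} it contains a monomial $x^{\utau}$ with $\ord(\utau)<n$. This monomial has degree exactly $\ord(\utau)$ in the variables generating $J$, whereas every monomial in an element of $J^n$ has degree at least $n$ in them. Thus $f'=0$.
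\end{proof}

\subsection{The \texorpdfstring{$Q$}{Q}-action and the order \texorpdfstring{$\geq_{str}$}{on heads}}
\label{subsec:action}

\begin{proposition}
\label{prop:triangular}
Let $g\in Q$ and let $\utau$ be standard. If $\pl_{\usig}$ occurs in the expansion of $g\cdot\pl_{\utau}\in A_r$ in standard monomials, then $\theta_{\usig}\geq_{str}\theta_{\utau}$.
\end{proposition}

\begin{proof}
Since the powers of $J_{k,m}$ are $Q$-stable, Lemma \ref{lem:order} with $n=\ord_{k,m}(\utau)$ gives
\begin{equation}
\label{eq:ineq}
\ord_{k,m}(\usig)\ge\ord_{k,m}(\utau)\qquad\text{for all }k,m.
\end{equation}
Suppose that $\theta_{\usig}\not\geq_{str}\theta_{\utau}$. Then $\theta_{\sigma_q}\not\ge\theta_{\tau_q}$ at the first index $q$ where the two sequences of heads differ. Lemma \ref{lem:separate} provides $k$ and $m$ with $\sigma_q(m)\le a_k<\tau_q(m)$. For this pair:
\begin{enumerate}[label=(\roman*)]
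\item $\ord_{k,m}(\sigma_s)=\ord_{k,m}(\tau_s)$ for $s<q$, by \eqref{eq:samehead};
\item $\ord_{k,m}(\sigma_s)=0$ for $s\ge q$, because $\sigma_s(m)\le\sigma_q(m)\le a_k$;
\item $\ord_{k,m}(\tau_q)\ge1$, because $\tau_q(m)>a_k$.
\end{enumerate}
Summing over $s$ gives $\ord_{k,m}(\usig)<\ord_{k,m}(\utau)$, which contradicts \eqref{eq:ineq}.
\end{proof}

\begin{corollary}
\label{cor:stable}
For $\uth\in\He_{L,r}^{std}$, the subspaces $\spann{\Std_{\uth}^{\geq_{str}}}$ and $\spann{\Std_{\uth}^{>_{str}}}$ of $\C[X(w)]_r$ are $Q$-stable, and in particular $L$-stable.
\end{corollary}

\begin{proof}
Restriction to $X(w)$ is $Q$-equivariant, and by Theorem \ref{thm:basis} it only deletes terms from an expansion in standard monomials. Now apply Proposition \ref{prop:triangular} and the transitivity of $\geq_{str}$.
\end{proof}

\begin{example}
Take $X(w)=\Grass_{2,4}$ and $L=\GL_2\times\GL_2$. The heads are $12<24<34$. The element of $L$ that exchanges $e_1$ and $e_2$ sends $\pl_{24}\pl_{13}$ to $\pl_{14}\pl_{23}=\pl_{24}\pl_{13}-\pl_{34}\pl_{12}$, so the heads can rise from $(24,24)$ to $(34,12)$. They cannot fall back, since $\pl_{34}\pl_{12}$ lies in $J_{1,1}=(x_{31},x_{41})$ and $\ord_{1,1}(24,13)=0$.
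\end{example}

\subsection{The module \texorpdfstring{$\W_{\uth}$}{W} and the main theorem}
\label{subsec:main}

For a standard $\utau$, let $\tab_{\utau}$ be the filling of the $d\times r$ rectangle whose columns, from left to right, are $\tau_r,\ldots,\tau_1$. This identifies standard sequences with semistandard fillings of the rectangle by $\{1,\ldots,N\}$.

\begin{definition}
\label{def:W}
Let $\uth\in\He_{L,r}^{std}$. The boxes of $\tab_{\uth}$ with entries at most $a_k$ form a Young diagram $\lambda_{\uth}^{(k)}$, so those with entries in $\Bl_k$ form the skew diagram $D_k=\lambda_{\uth}^{(k)}/\lambda_{\uth}^{(k-1)}$. Define the $L$-module
\[
\W_{\uth}=\W^{D_1}(V_1)\otimes\cdots\otimes\W^{D_b}(V_b).
\]
\end{definition}

In \cite{HL18} the empty rows and columns of $D_k$ are deleted. This changes neither \eqref{eq:schur} nor, therefore, the isomorphism class of $\W_{\uth}$.

\begin{theorem}
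\label{thm:main}
For each $\uth\in\He_{L,r}^{std}$ there is an $L$-submodule $U_{\uth}$ with
\begin{enumerate}[label=(\alph*)]
\item $\spann{\Std_{\uth}^{\geq_{str}}}=U_{\uth}\oplus\spann{\Std_{\uth}^{>_{str}}}$.
\end{enumerate}
For any such choice of the $U_{\uth}$ we have, as $L$-modules,
\begin{enumerate}[label=(\alph*),start=2]
\item $\displaystyle\spann{\Std_r}=\bigoplus_{\uth\in\He_{L,r}^{std}}U_{\uth}$,
\item $U_{\uth}\cong\W_{\uth}^{*}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) This follows from Corollary \ref{cor:stable} and complete reducibility. Note that $U_{\uth}$ is isomorphic to the quotient $\spann{\Std_{\uth}^{\geq_{str}}}/\spann{\Std_{\uth}^{>_{str}}}$, of which the classes of the elements of $\Std_{\uth}$ form a basis.

(b) Let $U$ be the sum of all the $U_{\uth}$. If $U$ contains $\Std_{\uth'}$ for every $\uth'>_{str}\uth$, then by (a) it contains $\Std_{\uth}$. By descending induction on the finite poset $\He_{L,r}^{std}$ and \eqref{eq:partition}, we get $U=\spann{\Std_r}$. The sum is direct because $\sum\dim U_{\uth}=\sum|\Std_{\uth}|=|\Std_r|$.

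(c) By \eqref{eq:samehead}, a standard $\utau$ satisfies $\theta_{\utau}=\uth$ exactly when $\tab_{\utau}$ fills each $D_k$ with elements of $\Bl_k$. In that case $\tau_1\le\theta_1\le w$, so $\pl_{\utau}\in\Std_{\uth}$. Moreover, any semistandard fillings of the $D_k$ by elements of $\Bl_k$ combine into a semistandard filling of the rectangle: if a box of $D_k$ is directly above or to the left of a box of $D_l$ with $l\neq k$, then $k<l$, and the entries increase strictly. Thus $\Std_{\uth}$ is in bijection with the $b$-tuples of such fillings. By \eqref{eq:weight} and \eqref{eq:schur}, the character of $U_{\uth}$ is
\[
\sum_{\pl_{\utau}\in\Std_{\uth}}\ \prod_{s,j}t_{\tau_s(j)}^{-1}
=\prod_{k=1}^{b}s_{D_k}\big(t_{a_{k-1}+1}^{-1},\ldots,t_{a_k}^{-1}\big).
\]
This is the character of $\W_{\uth}^{*}$, so the two modules are isomorphic.
\end{proof}

\section{Consequences of the decomposition}
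\label{sec:consequences}
\numberwithin{equation}{section}

The Littlewood--Richardson expansion $s_{\lambda/\mu}=\sum_\nu c^{\lambda}_{\mu,\nu}s_\nu$ turns Theorem \ref{thm:main} into the irreducible decomposition given in \cite[Section 3.5]{HL18}, on which the sphericity results of \cite{HL18,HL22} rest.

\begin{corollary}
Let $\nu^{(1)},\ldots,\nu^{(b)}$ be partitions, where $\nu^{(k)}$ has at most $\dim V_k$ parts. The multiplicity in $\C[X(w)]_r$ of the irreducible $L$-module $\bigotimes_k\W^{\nu^{(k)}}(V_k)^{*}$ is
\[
\sum_{\uth\in\He_{L,r}^{std}}\ \prod_{k=1}^{b}c^{\lambda_{\uth}^{(k)}}_{\lambda_{\uth}^{(k-1)},\,\nu^{(k)}},
\]
and no other irreducible modules occur.
\end{corollary}

\begin{proof}
Expand each factor of the character of $\W_{\uth}^{*}$ into Schur polynomials, and sum over $\uth$ using Theorem \ref{thm:main}(b) and (c).
\end{proof}

\begin{remark}
\label{rem:basis}
Theorem \ref{thm:basis} is usually proved by straightening, so we recall how to obtain it from Lemma \ref{lem:leading} instead.

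The module $A_r$ is dual to the span of the $\GL_N$-orbit of the highest weight vector $(e_1\wedge\cdots\wedge e_d)^{\otimes r}$. This span is the irreducible module $\W^{(r^d)}(\C^N)$. By \eqref{eq:schur}, $\dim A_r$ is then the number of standard sequences. The standard monomials are independent by Lemma \ref{lem:leading}, so they are a basis of $A_r$.

Next, the points of $B[e_w]$ are the column spans of the matrices with $x_{w(j),j}\ne0$ and $x_{ij}=0$ for $i>w(j)$. Hence $f\in A_r$ vanishes on $X(w)$ if and only if it lies in the monomial ideal $I=(x_{ij}\mid i>w(j))$. If $\tau(m)>w(m)$ for some $m$, then modulo $I$ the minor $\pl_\tau$ has a zero submatrix of size $(d-m+1)\times m$, so $\pl_\tau\in I$. If $\utau$ is standard with $\tau_1\le w$, then $x^{\utau}\notin I$; by Lemma \ref{lem:leading}, no nontrivial combination of such $\pl_{\utau}$ lies in $I$. This proves Theorem \ref{thm:basis}.
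\end{remark}

\begin{remark}
\label{rem:credit}
The theorem, the heads and the order $\geq_{str}$ are due to Hodges and Lakshmibai, and our proof of (c) is a condensed form of their character argument. Sections \ref{subsec:orders} and \ref{subsec:action} replace their analysis of the Lie algebra action and of shuffles. The proof of (b) also differs. The argument in the arXiv version of \cite{HL18} checks that the $U_{\uth}$ meet pairwise in zero, which alone does not make their sum direct; showing that they span avoids this point.

Several older ideas are close to the argument given here. Akin, Buchsbaum and Weyman \cite[Section II.4]{ABW82} filter a Schur module of a direct sum by tensor products of skew Schur modules. This is the classical prototype of the theorem for the Grassmannian itself. The use of diagonal terms is standard \cite{Stu93,MS05}. Computing orders of vanishing from the tableaux of standard monomials goes back to the work of De Concini, Eisenbud and Procesi on symbolic powers of determinantal ideals \cite{DEP80} (see also \cite[Section 10]{BV88}), and Lemma \ref{lem:order} is an elementary analogue for ideals generated by variables.

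More recently, crystals have been used to study Levi multiplicities for matrix Schubert varieties \cite{PSY24} and for Schubert varieties in partial flag varieties \cite{Min26}. That work is aimed at multiplicities rather than at the subspaces in (a). We know of no earlier proof of Theorem \ref{thm:intro} besides that of \cite{HL18}. What we claim as new is the derivation of the stability of these subspaces from the ideals $J_{k,m}$.
\end{remark}

\end{document}
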